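# A short proof of Le Gruyer's theorem on absolutely minimizing extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gruyer proved that a continuous function on a compact subset of a compact length space has an extension that is absolutely minimizing for the concave modulus of continuity. He obtained such extensions as limits of a scheme on finite networks. We give a self-contained proof of about one page. It rests on one observation: if $v$ solves the scheme and $\varphi$ is a strictly concave modulus, then $v(x)-v(z)-\varphi(\operatorname{dist}(x,z))$ has local maxima only where $x=z$ or where both values are prescribed. This gives both the compactness of the discrete solutions and the absolute minimality of their limits.

## 1. The theorem

Let $(E,d)$ be a compact length space (equivalently, a compact metrically convex space) with more than one point. Any two points are joined by a geodesic. Let $S\subset E$ be nonempty and compact, and let $f:S\to\mathbb R$ be continuous.

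A *modulus* is a continuous, nondecreasing, concave function on $[0,\infty)$ that vanishes at $0$. Moduli are subadditive. For a uniformly continuous function $g$ on a nonempty subset of $E$, let $\omega(g)$ be the least modulus $\sigma$ such that $|g(x)-g(z)|\le\sigma(d(x,z))$ for all $x,z$. It is the infimum of the functions $a+Lt$, with $a,L\ge0$, that satisfy this inequality. Write $\omega=\omega(f)$.

A continuous extension $u:E\to\mathbb R$ of $f$ is *absolutely minimizing* (an "AM$\Omega$E" in [LG]) if
$$\omega(u|_D)=\omega(u|_{\partial D})\qquad\text{for every nonempty open }D\subset E\setminus S .$$
Here $\partial D\ne\emptyset$ because $E$ is connected. A function $g$ is $L$-Lipschitz exactly when $\omega(g)(t)\le Lt$ for all $t$. So this property implies Aronsson's condition $\operatorname{Lip}(u|_D)=\operatorname{Lip}(u|_{\partial D})$.

A *network* is a finite connected simple graph with at least two vertices, all of them points of $E$. The edge $x\sim y$ has length $d(x,y)$. Consider networks $G_n$ with path metrics $d_n\ge d$ and with $S_n:=G_n\cap S\neq\emptyset$. Call the sequence *densifying* if:

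- **(Q1)** $G_n\to E$ and $S_n\to S$ in the Hausdorff distance;
- **(Q2)** the length of the longest edge of $G_n$ tends to $0$;
- **(Q3)** $\eta_n:=\max_{G_n\times G_n}(d_n-d)$ tends to $0$.

Le Gruyer's scheme for $v:G_n\to\mathbb R$ is
$$
v(x)=\begin{cases} f(x), & x\in S_n,\\[4pt]
\displaystyle\min_{y\sim x}\,\max_{q\sim x}\ \frac{d(x,y)\,v(q)+d(x,q)\,v(y)}{d(x,y)+d(x,q)}, & x\in G_n\setminus S_n .
\end{cases}\tag{1}
$$

**Theorem 1.** *Densifying sequences exist. For every densifying sequence, (1) has a solution $v_n$ for each $n$. For any choice of solutions, the functions*
$$W_n(x)=\min_{z\in G_n}\big(v_n(z)+\omega(d(x,z))\big),\qquad x\in E,$$
*form a relatively compact sequence in $C(E)$. Every subsequential limit $u$ is an absolutely minimizing extension of $f$, and $\omega(u)=\omega(f)$.*

*In particular, $f$ has an absolutely minimizing extension.*

This contains the approximation theorem and the existence theorem of [LG] (Theorems 6.3 and 3.3, numbered as in the arXiv version). Section 3 proves it. Sections 4 and 5 cover the companion statements, namely convergence of harmonious extensions and uniqueness for (1). They are not used in the proof.

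## 2. Earlier proofs, and what is new

**Existence.** Absolutely minimizing Lipschitz extensions were constructed by Aronsson [A] using Perron's method, and by Jensen [Je] using $p$-harmonic approximation. Mil'man [M] and Juutinen [Ju] treated metric spaces. Peres, Schramm, Sheffield and Wilson [PSSW] used tug-of-war to prove existence and uniqueness for bounded Lipschitz data in every length space.

The simplest existence proof I know is Perron's method combined with comparison with cones [ACJ]. One shows that a supremum of subsolutions is continuous, is a subsolution, and takes the boundary values. A bump construction shows that it is also a supersolution. Finally one proves that comparison with cones implies absolute minimality [CEG, CD]. This argument does not address the scheme.

**Approximation.** Le Gruyer first proves a discrete comparison theorem and analyses an iteration that preserves the modulus. For each $D$ he then discretizes $\partial D$, solves an auxiliary Dirichlet problem, and repeats the comparison argument. He also uses two perturbation inequalities for moduli from an earlier paper.

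Other convergence proofs, for this or related schemes, treat special spaces. Some use viscosity solutions in $\mathbb R^m$ [O, AS]. Others use discrete comparison with cones, on the Sierpiński gasket [CCV] or, with rates, on Euclidean domains [BCR]. The most elementary route I know is that of [CCV]. It proceeds from a discrete comparison theorem to discrete cone comparison, then to cone comparison for the limit, and then to absolute minimality.

**What is new.** The contribution is the proof. One local lemma, proved with a tangent line, is applied twice at the maximum of a function of two variables. Strict concavity excludes an unwanted maximum outright, so no comparison theorem is needed. Maximizing in both variables gives the definition of absolute minimality directly, so no theory of cones is needed. There are no bump constructions, auxiliary Dirichlet problems or discretized boundaries. Beyond elementary facts about compactness and concave functions, the proof uses only the Arzelà–Ascoli theorem.

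The proof also removes hypothesis (P4) of [LG], which is described there as crucial. It requires that, for distinct nonadjacent vertices $x,z$, some neighbour of $x$ be $d$-closer to $z$ than $x$ is. Like [LG], and unlike [Ju, PSSW], we treat only compact spaces.

**Borrowed ideas.** Doubling variables against a concave modulus is the Ishii–Lions method from regularity theory [IL]; see [LP] for a related method for dynamic programming equations. Nonlinear functions of the distance serve as test functions in [PSSW]. The linear, non-strict analogue of our lemma is the familiar fact that graph distance is a supersolution; see [CCV].

## 3. Proof of Theorem 1

Fix $x\in G_n\setminus S_n$, and write $s(y)=(v(y)-v(x))/d(x,y)$ for the slope of $v$ towards a neighbour $y$. The fraction in (1) equals
$$v(x)+\frac{d(x,y)\,d(x,q)}{d(x,y)+d(x,q)}\,\big(s(y)+s(q)\big).$$
The sign function commutes with finite maxima and minima. Hence (1) holds at $x$ if and only if
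$$\max_{y\sim x}s(y)+\min_{y\sim x}s(y)=0. \tag{2}$$
This condition is unchanged when $v$ is replaced by $-v$.

**Lemma.** *Let $v_n$ solve (1), let $\varphi$ be a strictly concave modulus, and put*
$$F_n(x,z)=v_n(x)-v_n(z)-\varphi(d_n(x,z)).$$
*Let $x\ne z$ be vertices. If $x\notin S$, then $F_n(y,z)>F_n(x,z)$ for some $y\sim x$. If $z\notin S$, then $F_n(x,y)>F_n(x,z)$ for some $y\sim z$.*

*Proof.* Let $t=d_n(x,z)>0$, and let $p\ge0$ be the right derivative of $\varphi$ at $t$. If the first assertion fails, then for all $y\sim x$,
$$v_n(y)-v_n(x)\ \le\ \varphi(d_n(y,z))-\varphi(t)\ \le\ p\,\big(d_n(y,z)-t\big).$$
We always have $d_n(y,z)-t\le d(x,y)$, so $\max s\le p$. If $y$ is the next vertex on a shortest path from $x$ to $z$, then $d_n(y,z)-t=-d(x,y)$, and strict concavity makes the second inequality strict. So $\min s<-p$. This contradicts (2). The second assertion is the first one applied to $-v_n$. ∎

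**Step 1: networks and solutions exist.** Choose a finite set $G_n$ with at least two points, such that $G_n$ is $n^{-2}$-dense in $E$ and $G_n\cap S$ is $n^{-2}$-dense in $S$. Join distinct points at distance at most $n^{-1}\operatorname{diam}E+2n^{-2}$. Then (Q1) and (Q2) hold.

Cut a geodesic between two vertices into $n$ equal pieces, and move each division point to a nearest vertex. Consecutive points are now equal or adjacent, and the total length has grown by at most $2/n$. So $G_n$ is connected and $\eta_n\le2/n$.

For any network with $S_n\neq\emptyset$, the right side of (1) defines a continuous order-preserving map of the cube $[\min f,\max f]^{G_n}$ into itself. Its iterates, started at the top corner, decrease to a solution of (1).

**Step 2: compactness.** Now take any densifying sequence and any solutions $v_n$. Let $\varphi(t)=\omega(t)+\varepsilon\sqrt t$ with $\varepsilon>0$. By the Lemma, at a maximum point of $F_n$ on $G_n\times G_n$, either $x=z$ or $x,z\in S$. In both cases $F_n(x,z)\le0$, since $d\le d_n$. Letting $\varepsilon\to0$ gives
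$$v_n(x)-v_n(z)\le\omega(d_n(x,z))\le\omega(d(x,z))+\omega(\eta_n)\qquad(x,z\in G_n).$$
Therefore
$$v_n-\omega(\eta_n)\le W_n\le v_n\quad\text{on }G_n. \tag{3}$$

Each $W_n$ admits the modulus $\omega$, by subadditivity. By (3) and (Q1), $W_n\to f$ uniformly on $S$. So $(W_n)$ is bounded and equicontinuous, hence relatively compact. Every subsequential limit $u$ extends $f$ and admits the modulus $\omega$, so $\omega(u)=\omega$.

**Step 3: absolute minimality.** Pass to a subsequence with $W_n\to u$. Let $D\subset E\setminus S$ be nonempty and open, let $\varepsilon>0$, and now put
$$\varphi(t)=\omega(u|_{\partial D})(t)+\varepsilon\sqrt t,\qquad F(x,z)=u(x)-u(z)-\varphi(d(x,z)).$$
By (3) and (Q3),
$$\max_{G_n\times G_n}|F_n-F|\to0. \tag{4}$$

For large $n$ the set $G_n\cap\overline D$ is nonempty. Let $(x_n,z_n)$ maximize $F_n$ on $(G_n\cap\overline D)^2$. After passing to a further subsequence, $(x_n,z_n)\to(x,z)\in\overline D\times\overline D$. By (Q1), every point of the open set $D$ is a limit of points of $G_n\cap D$. So (4) gives
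$$F\le F(x,z)\quad\text{on }D\times D .$$

Suppose that $x\ne z$ and $x\in D$. For large $n$ we have $x_n\ne z_n$, and by (Q2) the vertex $x_n$ and all its neighbours lie in $D$. The Lemma then contradicts the maximality of $(x_n,z_n)$. In the same way we cannot have $x\ne z$ and $z\in D$.

So either $x=z$ or $x,z\in\partial D$, and in both cases $F(x,z)\le0$. Thus $F\le0$ on $D\times D$. Letting $\varepsilon\to0$ gives $\omega(u|_D)\le\omega(u|_{\partial D})$. The reverse inequality holds because $u$ is continuous and $\partial D\subset\overline D$. ∎

## 4. Harmonious extensions

Le Gruyer also obtains absolutely minimizing extensions from a second approximation [LG, Theorem 3.2]. The same argument covers it.

For $h>0$, let $B_x$ be the closed ball with centre $x$ and radius $r(x)=\min(h,d(x,S))$. Put
$$Tv(x)=\tfrac12\Big(\max_{B_x}v+\min_{B_x}v\Big).$$
A continuous extension $v$ of $f$ is *$h$-harmonious* if $Tv=v$.

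**Theorem 2.**

*(a) For each $h>0$ there is an $h$-harmonious extension of $f$ with modulus $\omega$.*

*(b) If $h_n\to0$ and $h_n$-harmonious extensions $v_n$ converge uniformly to $u$, then $u$ is absolutely minimizing.*

Part (a) is due to Le Gruyer and Archer [LA]; we prove it for completeness. With Arzelà–Ascoli, the theorem gives an existence proof without networks.

*Proof.* (a) The extensions of $f$ with modulus $\omega$ form a compact set $K\subset C(E)$. Its greatest element is $w(x)=\min_{z\in S}(f(z)+\omega(d(x,z)))$.

Given $x,z\in E$, put $t=d(x,z)$ and $a=r(x)-r(z)$, so that $|a|\le t$. Moving along geodesics shows that each point of $B_x$ is within $t+a$ of $B_z$, and each point of $B_z$ is within $t-a$ of $B_x$. For $v\in K$, comparing the two maxima and then the two minima gives
$$Tv(x)-Tv(z)\le\tfrac12\omega(t+a)+\tfrac12\omega(t-a)\le\omega(t).$$
Also $Tv=v$ on $S$, so $T$ maps $K$ into itself. Since $T$ is order-preserving and continuous in the uniform norm, the iterates $T^kw$ decrease uniformly to a fixed point in $K$.

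(b) Set $G_n=E$ and $d_n=d$, and call the points within $h_n$ of $x$ its neighbours. We claim that the first assertion of the Lemma holds whenever $d(x,S)\ge h_n$ and $t:=d(x,z)\ge h_n$.

Otherwise $v_n(y)-v_n(x)\le\varphi(d(y,z))-\varphi(t)$ for all $y\in B_x$. On $B_x$, the function $d(\cdot,z)$ is at most $t+h_n$ and takes the value $t-h_n$. Hence
$$0=Tv_n(x)-v_n(x)\le\tfrac12\varphi(t+h_n)+\tfrac12\varphi(t-h_n)-\varphi(t)<0,$$
a contradiction. The corresponding assertion for $z$ follows by using $-v_n$.

Step 3 now applies. Statement (4) follows from $v_n\to u$, and the maxima exist by compactness. Where the Lemma is invoked at $x_n$, both $d(x_n,S)$ and $d(x_n,z_n)$ have positive limits, so they eventually exceed $h_n$. The same holds at $z_n$. ∎

## 5. Uniqueness for the scheme and convergence of the whole sequence

Theorem 1 did not need uniqueness for (1), but that also holds without (P4). The argument below is that of [LA] and [LG, Theorem 4.1], finished using connectedness.

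**Proposition 3.** *If $v$ and $w$ solve (1) on $G_n$ with data $f$ and $g$, then $\max_{G_n}(v-w)=\max_{S_n}(f-g)$. In particular, (1) has exactly one solution.*

*Proof.* Among the maximum points of $v-w$, let $A$ be the set of those where $v$ is largest. Suppose that $A\cap S_n=\emptyset$, and take $x\in A$. The slopes at $x$ satisfy $s_v\le s_w$, so (2) forces $\max s_v=\max s_w$.

If $y$ maximizes $s_v$, then $s_v(y)=s_w(y)$. So $y$ also maximizes $v-w$, and therefore $v(y)\le v(x)$. Thus $\max s_v=\max s_w\le0$, and by (2) all slopes of $v$ and $w$ at $x$ vanish. So every neighbour of $x$ lies in $A$. By connectedness $A=G_n$, a contradiction. ∎

The last statement goes beyond [LG] and uses one outside result, [PSSW, Theorem 1.4]: a bounded Lipschitz function on a nonempty subset $S$ of a length space has exactly one Lipschitz extension $u$ with $\operatorname{Lip}(u|_D)=\operatorname{Lip}(u|_{\partial D})$ for all open $D$ disjoint from $S$.

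**Corollary 4.** *For every continuous $f$, the whole sequence $(W_n)$ converges uniformly. The limit does not depend on the densifying sequence.*

*Proof.* For Lipschitz data $g$, Theorem 1 and the quoted result show that all subsequential limits equal one function $u_g$. So the whole sequence converges to $u_g$.

Let $u$ be a subsequential limit for $f$, coming from any densifying sequence. Proposition 3, (3) and (Q1) give $\|u-u_g\|_\infty\le\|f-g\|_\infty$. Lipschitz functions are dense in $C(S)$, so any two such limits $u$ coincide. ∎

For example, let $\Omega\subset\mathbb R^m$ be a bounded domain, let $S=\partial\Omega$, and let $E$ be a compact convex set containing $\Omega$. For Lipschitz $f$, Jensen's theorem [Je] identifies the limit in $\Omega$ as the unique viscosity solution of $\Delta_\infty u=0$ with boundary values $f$. This is the application made in [LG].
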